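# Variance Reduction without Lipschitz Gradients: The Complexity of Relatively Smooth Finite Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the constrained minimization of an average of $n$ convex functions, each $L$-smooth *relative* to a convex kernel $h$, plus a convex regularizer. The Bregman gradient method reaches accuracy $\varepsilon$ with $O(n\tau)$ component gradients, where $\tau=LD/\varepsilon$ and $D$ bounds the initial Bregman distance to a solution. It has been open whether variance reduction can turn this product into a sum without conditioning assumptions on $h$. We settle the question. The proposed method combines a tracked aggregate gradient with a surrogate built from dyadic dilations of $h$, and uses $O(n\log\tau+\Lambda\tau)$ component gradients. The number of dilations $\Lambda$ is finite for every continuously differentiable kernel, and is only *logarithmic* in the Lipschitz constant of $\nabla h$ when there is one. Conversely, every randomized method needs $\Omega(n+\min\{n,\Lambda\}\tau)$ component gradients in the worst case. The method extends to relatively strongly convex problems and to time-varying digraphs.

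## 1 Introduction

We study the finite-sum composite problem

$$
\min_{x\in\mathcal K}\;U(x)\triangleq\underbrace{\frac1n\sum_{i=1}^n f_i(x)}_{F(x)}+G(x), \tag{P}
$$

where $\mathcal K\subset\mathbb R^m$ is compact and convex, each $f_i$ is convex and differentiable, and $G$ is convex. The curvature of the $f_i$'s is measured against a convex *kernel* $h$. Writing $D_\varphi(x,z)\triangleq\varphi(x)-\varphi(z)-\nabla\varphi(z)^\top(x-z)$, we assume

$$
0\le D_{f_i}(x,z)\le L\,D_h(x,z),\qquad x,z\in\mathcal K. \tag{1}
$$

This is the *relative smoothness* condition of [2,13]. It covers Poisson inverse problems, log-optimal portfolio selection, and statistically preconditioned learning. In such problems $L$ is moderate, while the Lipschitz constants of the gradients can be very large.

Let $D$ bound the Bregman distance from the starting point to a solution, and set $\tau\triangleq LD/\varepsilon$. The Bregman gradient method finds an $\varepsilon$-solution in $\lceil\tau\rceil$ iterations [2,13], each of which reads all $n$ components. For the Euclidean kernel, variance reduction lowers the cost from $n\tau$ to roughly $n+\tau$, even without acceleration. We ask whether the same saving is available under (1).

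### 1.1 Related works

Three features of (1) stand in the way: (i) gradient differences are not controlled in any fixed norm; (ii) $h$ may be flat, so a small change in a gradient estimate can move a Bregman step arbitrarily far; and (iii) $D_h$ is not symmetric and has no triangle inequality. To the best of our knowledge, all existing complexity gains from variance reduction rest on assumptions that limit these features; see Table 1.

**Deterministic Bregman methods.** Besides the $O(n\tau)$ bound, the Bregman gradient method costs $O(n\kappa\log\tau)$ when $F$ is $\mu$-strongly convex relative to $h$, where $\kappa\triangleq L/\mu$ [13]. For general kernels, the dependence on $\tau$ cannot be improved within the class of Bregman first-order methods [6]. That result does not address the factor $n$.

**Variance reduction.**

– *Lipschitz gradients:* SVRG [9], SAGA [3], and their accelerated and non-Euclidean versions, such as [10], require Lipschitz gradients in a norm in which the kernel is strongly convex. Lower bounds for the Euclidean case are in [16].

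– *Relative smoothness:* Stochastic Bregman methods without variance reduction are analyzed in [5,7]; their bounds contain a noise term. The closest work to ours is by Dragomir, Even and Hendrikx [5]. They obtain a complexity of order $(n+\gamma\kappa)\log(1/\varepsilon)$, where the *gain* $\gamma$ compares the divergence of the conjugate of $h$ at different points and scales. The generic bound on $\gamma$ is the condition number of $h$, although $\gamma$ approaches one asymptotically under further regularity. The Bregman Finito/MISO method [11] converges under relative smoothness, but is not known to improve on full gradients under (1) alone. For nonconvex problems, [17] obtains a gain when the Hessian of $h$ is uniformly well conditioned on sets of bounded diameter.

**Gradient tracking.** A related approach is the SONATA framework of Scutari and Sun [14], which builds on [4,18]. There, an agent minimizes a surrogate made of its own cost, a tracked estimate of the missing gradients, and a strongly convex term. The tracking error is not bounded in advance. It is bounded by the motion of the iterates and then absorbed in a Lyapunov-like function. Our analysis has a similar structure. In [14], the link between error and motion is the Lipschitz continuity of the gradients, and here it is Proposition 1.

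| Method | Dependence on $h$ | Convex | Relatively strongly convex |
|---|---|---|---|
| Bregman gradient [2,13] | none | $n\tau$ | $n\kappa\log\tau$ |
| Bregman SAGA/SVRG [5] | gain $\gamma$ | | $(n+\gamma\kappa)\log(1/\varepsilon)$ |
| **This work, upper bound** | resolution $\Lambda$ | $n\log\tau+\Lambda\tau$ | $(n+\Lambda\kappa)\log\tau$ |
| **This work, lower bound** | resolution $\Lambda$ | $n+\min\{n,\Lambda\}\tau$ | |

*Table 1. Component gradients needed under relative smoothness, up to constants.*

### 1.2 Summary of contributions

1. **A tracking inequality without norms.** We introduce a *multiscale kernel*, the sum of $\Lambda+1$ dilations of $h$ about the point where the gradient is tracked. It satisfies an analogue of cocoercivity that fails for $h$ itself (Proposition 1).

2. **Variance reduction for general kernels.** The resulting algorithm uses $O(n\log\tau+\Lambda\tau)$ component gradients, or $O((n+\Lambda\kappa)\log\tau)$ under relative strong convexity (Theorem 2). The kernel need not be strictly convex or twice differentiable.

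3. **A matching lower bound.** Every randomized algorithm, even one that knows $h$ completely, needs $\Omega(n+\min\{n,\Lambda\}\tau)$ component gradients (Theorem 3). Thus no method improves on $n\tau$ uniformly over all kernels, and $\Lambda$ measures the obstruction exactly.

4. **Distributed implementation.** With the perturbed push-sum protocol of [14], the same gradient complexity holds per agent over time-varying digraphs (Theorem 5).

Sec. 2 states the assumptions and gives examples. Sec. 3 introduces the multiscale kernel. Sec. 4 presents the algorithm and the main results, and Sec. 5 the distributed version. The upper and lower bounds are proved in Sec. 6 and Sec. 7, respectively.

**Notation.** We write $[n]\triangleq\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm, and $R$ for the diameter of $\mathcal K$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless stated otherwise.

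## 2 Problem Setup and Motivating Examples

**Assumption A (On Problem (P)).**

- **A.1** $\mathcal K$ is nonempty, compact and convex, and $G:\mathcal K\to\mathbb R$ is convex and continuous.
- **A.2** The functions $h,f_1,\dots,f_n$ are $C^1$ on an open set containing $\mathcal K$ and convex on $\mathcal K$, and (1) holds with $L>0$.
- **A.3** $D_F\ge\mu D_h$ on $\mathcal K\times\mathcal K$, for some $\mu\in[0,L]$.
- **A.4** A point $x_{\rm in}\in\mathcal K$ and a number $D\ge D_h(x^\star,x_{\rm in})$ are given, where $x^\star$ is a solution of (P).

Condition A.3 is void when $\mu=0$. We write $U^\star\triangleq U(x^\star)$ and fix an accuracy $\varepsilon>0$ with $\tau=LD/\varepsilon\ge2$.

**On the kernel.** For $\theta\in(0,1]$, let

$$
\omega(\theta)\triangleq\max_{x,z\in\mathcal K}\ \frac1\theta\,D_h\big(z+\theta(x-z),z\big).
$$

Since $\nabla h$ is uniformly continuous on $\mathcal K$, we have $\omega(\theta)\to0$ as $\theta\to0$. Hence the *resolution*

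$$
\Lambda\triangleq\min\big\{k\in\{1,2,\dots\}:\ L\,\omega(2^{-k})\le\varepsilon/64\big\} \tag{2}
$$

is finite. The algorithm can also be run with any larger integer. If $\nabla h$ is $M$-Lipschitz on $\mathcal K$, then $\omega(\theta)\le\theta MR^2/2$, so

$$
\Lambda\le\max\big\{1,\ \lceil\log_2(32LMR^2/\varepsilon)\rceil\big\}. \tag{3}
$$

**On the cost.** An algorithm knows $\mathcal K$, $G$, $h$ and the constants above. It accesses the data through *queries*: given $i\in[n]$ and $x\in\mathcal K$, it receives $f_i(x)$ and $\nabla f_i(x)$. Its cost is the expected number of queries.

### 2.1 Examples

**Logarithmic losses.** Poisson likelihood estimation and log-optimal portfolio selection lead to $f_i(x)=-\log(c_i^\top x)$ on the unit simplex, with $c_i\ge0$ and $c_i\ne0$. Condition (1) holds with $L=1$ and $h(x)=-\sum_j\log x_j$ [2].

For $\varepsilon\le1/2$, let $\mathcal K$ be the part of the simplex where $x_j\ge\varepsilon/m$ for all $j$, and let $x_{\rm in}$ be its center. Replacing $x$ by $(1-\varepsilon)x+\varepsilon x_{\rm in}$ raises each $f_i$ by at most $2\varepsilon$, so restricting to $\mathcal K$ costs at most $2\varepsilon$. One can take $D=m\log(1/\varepsilon)$ and $M=(m/\varepsilon)^2$, whence $\Lambda=O(\log(m/\varepsilon))$.

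Up to logarithms, Theorem 2 gives $n+m/\varepsilon$ queries. The corresponding bounds are $nm/\varepsilon$ for the Bregman gradient method, $n/\varepsilon$ for the specialized multiplicative method [19], and $m/\varepsilon^2$ for stochastic dual averaging [15].

**Statistical preconditioning.** Here $f_i$ is the loss of client $i$, and $h$ is a regularized loss on data held by a server [8]. Computations involving only $h$ need no communication, whereas each query requires contacting a client.

## 3 Preliminaries: The Multiscale Kernel

Suppose that the aggregate gradient is known at an *anchor* $z\in\mathcal K$. Updating it to a point $x$ with one component introduces the increment $\nabla f_i(x)-\nabla f_i(z)$. This section bounds the effect of such an increment on the next step.

For $x\in\mathcal K$, let $x_{[k]}\triangleq z+2^{-k}(x-z)\in\mathcal K$. The *multiscale kernel* at $z$ is

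$$
h_z(x)\triangleq\sum_{k=0}^{\Lambda}2^k\,D_h(x_{[k]},z).
$$

It is convex and $C^1$ on $\mathcal K$, and

$$
D_{h_z}(w,x)=\sum_{k=0}^{\Lambda}2^k\,D_h(w_{[k]},x_{[k]}). \tag{4}
$$

**Proposition 1.** *Let $\varphi$ be $C^1$ with $0\le D_\varphi\le\bar L D_h$ on $\mathcal K\times\mathcal K$. For all $x,w,z\in\mathcal K$, the following hold.*

*(i) [Size]:* $D_{h_z}(x,z)\le(\Lambda+1)\,D_h(x,z)$.

*(ii) [Tracking inequality]: With $\delta\triangleq\nabla\varphi(x)-\nabla\varphi(z)$,*

$$
\delta^\top(x-w)\le\tfrac12\,\delta^\top(x-z)+\bar L\,D_{h_z}(w,x)+\bar L\,\omega(2^{-\Lambda}). \tag{5}
$$

### 3.1 Discussion

What matters in (5) is that the coefficient $1/2$ is smaller than one. For the Euclidean kernel, an inequality of this kind follows from cocoercivity. For general kernels it fails if $h_z$ is replaced by any multiple of $h$.

To see this, consider the smoothed hinge

$$
\psi(r)\triangleq\begin{cases}0,& r\le\sigma,\\ (r-\sigma)^2/(2\sigma),&\sigma\le r\le2\sigma,\\ r-3\sigma/2,& r\ge2\sigma,\end{cases} \tag{6}
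$$

with small $\sigma>0$. Take $\varphi=h=\psi$, $z=0$, $x=1$ and $w=2\sigma$. Then $\delta(x-w)=1-2\sigma$ and $\delta(x-z)=1$, while $D_h(w,x)=0$. The curvature that created the increment lies next to the anchor, where it does nothing to restrain the step. The dilations in $h_z$ bring that curvature out to the scale of the step.

### 3.2 Proof of Proposition 1

The function $D_h(\cdot,z)$ is convex and vanishes at $z$. Hence $2^kD_h(x_{[k]},z)\le D_h(x,z)$, and (i) follows from (4).

For (ii), recall the three-point identity: for $a,b,c\in\mathcal K$,

$$
\big(\nabla\varphi(a)-\nabla\varphi(b)\big)^\top(a-c)=D_\varphi(a,b)+D_\varphi(c,a)-D_\varphi(c,b). \tag{7}
$$

Split $\delta=\sum_{k=0}^\Lambda d_k$, where

$$
d_k\triangleq\nabla\varphi(x_{[k]})-\nabla\varphi(x_{[k+1]})\quad(k<\Lambda),\qquad d_\Lambda\triangleq\nabla\varphi(x_{[\Lambda]})-\nabla\varphi(z).
$$

Let $k<\Lambda$. Since $x-w=2^k(x_{[k]}-w_{[k]})$, identity (7) and $D_\varphi\ge0$ give

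$$
d_k^\top(x-w)\le2^kD_\varphi(x_{[k]},x_{[k+1]})+2^kD_\varphi(w_{[k]},x_{[k]}).
$$

Moreover,

$$
D_\varphi(x_{[k]},x_{[k+1]})\le d_k^\top(x_{[k]}-x_{[k+1]})=2^{-k-1}d_k^\top(x-z).
$$

Therefore

$$
d_k^\top(x-w)\le\tfrac12d_k^\top(x-z)+\bar L\,2^kD_h(w_{[k]},x_{[k]}). \tag{8}
$$

For $k=\Lambda$, use (7) with $b=z$ and the definition of $\omega$:

$$
d_\Lambda^\top(x-w)\le\bar L\,\omega(2^{-\Lambda})+\bar L\,2^\Lambda D_h(w_{[\Lambda]},x_{[\Lambda]}). \tag{9}
$$

By monotonicity of $\nabla\varphi$, we have $d_\Lambda^\top(x-z)\ge0$. Adding half of this quantity to the right side of (9), summing with (8) over $k<\Lambda$, and using (4) proves (5). $\square$

## 4 Algorithmic Design

We call the method MuST (Multiscale Surrogate with Tracking). An informal description comes first, followed by the formal statement and the complexity results.

### 4.1 MuST at-a-glance

The method runs in epochs. Each epoch has an anchor $z$ and works with the regularized components

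$$
\varphi_i\triangleq f_i+\lambda D_h(\cdot,z^0),\qquad\Phi\triangleq\frac1n\sum_{i=1}^n\varphi_i,
$$

where $z^0$ is the first anchor and $\lambda\in[0,L]$. Note that $0\le D_{\varphi_i}\le2LD_h$.

**Step 1: Gradient tracking.** The tracking variable is brought to $y=\nabla\Phi(z)$ by one pass over the data. It defines the model

$$
\ell(x)\triangleq y^\top(x-z)+G(x)-G(z). \tag{10}
$$

**Step 2: Surrogate minimization.** At the inner iterate $x^t$, draw $i$ uniformly from $[n]$, set $\delta^t\triangleq\nabla\varphi_i(x^t)-\nabla\varphi_i(z)$, and take

$$
x^{t+1}\in\operatorname*{argmin}_{x\in\mathcal K}\Big\{(\delta^t)^\top x+\frac{1-p}{2}\,\ell(x)+2L\,D_{h_z}(x,x^t)\Big\}. \tag{11}
$$

Here $p$ is the probability of ending the epoch before each step.

With weight one on $\ell$, the linear part of (11) would be the corrected gradient $\nabla\varphi_i(x^t)+y-\nabla\varphi_i(z)$. This is the SVRG estimator [9], and it has the form of the correction in the SONATA surrogate [14]. Step (11) makes two changes. It uses $h_z$ in place of $h$, and it gives the tracked term about half its usual weight. The latter change offsets the first term on the right of (5).

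Geometric epoch lengths are borrowed from [12], and the decreasing regularization below from [1].

### 4.2 The MuST algorithm

---

**Algorithm 1: MuST**

**Data:** $x_{\rm in}$, $S$, $(\lambda_s)_{s\ge0}$, and $p_s\triangleq\dfrac{\mu+\lambda_s}{16L(\Lambda+1)}$.

`[S.0]` Compute $z^0\in\operatorname{argmin}_{x\in\mathcal K}\{\nabla F(x_{\rm in})^\top x+G(x)+LD_h(x,x_{\rm in})\}$. Set $s=0$.

`[S.1]` If $s=S$, return $z^S$.

`[S.2] [Gradient tracking]` Set $(z,\lambda,p)=(z^s,\lambda_s,p_s)$, $y=\nabla\Phi(z)$, $x^0=z$, and $t=0$.

`[S.3]` With probability $p$, set $z^{s+1}=x^t$ and $s\leftarrow s+1$, and go to `[S.1]`.

`[S.4] [Surrogate minimization]` Otherwise compute $x^{t+1}$ by (11), set $t\leftarrow t+1$, and go to `[S.3]`.

---

All random draws are independent. The minimizers exist by compactness, and ties are broken by a fixed rule.

### 4.3 Convergence and complexity analysis of MuST

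**Assumption B (On the parameters).** One of the following holds.

- **B.1** *(convex):* $\mu=0$, $\lambda_s=(7/8)^sL$, and $S=\lceil\log_{8/7}(8\tau)\rceil$.
- **B.2** *(relatively strongly convex):* $\mu>0$, $\lambda_s\equiv0$, and $S=\lceil\log_{4/3}(2\tau)\rceil$.

**Theorem 2 (upper bound).** *Under Assumptions A and B, the output of Algorithm 1 satisfies*

$$
\mathbb E\big[U(z^S)-U^\star+\mu D_h(x^\star,z^S)\big]\le\varepsilon.
$$

*The expected number of queries is $O(n\log\tau+\Lambda\tau)$ under B.1, and $O((n+\Lambda\kappa)\log\tau)$ under B.2.*

**Theorem 3 (lower bound).** *Let $n\ge4$, let $L,D,\varepsilon>0$ satisfy $\tau\ge25$, and let $\Lambda\ge6\log_2\tau$ be an integer. There are a polytope $\mathcal K$ and a kernel $h$, with $D_h\le D$ on $\mathcal K\times\mathcal K$ and resolution at most $\Lambda$, for which the following holds.*

*Suppose that a randomized algorithm returns $\hat x\in\mathcal K$ with $\mathbb EF(\hat x)-\min_{\mathcal K}F\le\varepsilon$ for all $f_1,\dots,f_n$ satisfying A.2. Then on some such instance its expected number of queries is*

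$$
\Omega\big(n+\min\{n,\Lambda\}\,\tau\big).
$$

Running the Bregman gradient method when $n\le\Lambda$, and MuST otherwise, gives the following.

**Corollary 4 (optimal complexity).** *In the range of Theorem 3, the optimal worst-case cost of (P), over all kernels of resolution at most $\Lambda$, lies between*

$$
\Omega\big(n+\min\{n,\Lambda\}\tau\big)\quad\text{and}\quad O\big(n\log\tau+\min\{n,\Lambda\}\tau\big).
$$

*In particular, it is $\Theta(\min\{n,\Lambda\}\tau)$ whenever $n\le\tau$.*

### 4.4 Discussion

Taking $\Lambda\ge n$ in Theorem 3 shows that (1) alone allows no gain over full gradients. Theorem 2 and (3) show that this obstruction is extreme: it requires $LMR^2/\varepsilon$ to be exponential in $n$.

• **On the range of $\Lambda$.** The restriction $\Lambda\ge6\log_2\tau$ is mild. Already the Euclidean kernel has resolution at least $\log_2\tau$ when $D=D_h(x^\star,x_{\rm in})$.

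• **On the subproblems.** Problem (11) is convex and needs no queries beyond $\delta^t$ and $y$. If $h$ and $G$ are separable and $\mathcal K$ is a box, it splits into $m$ scalar problems with $\Lambda+1$ kernel terms each. A simplex constraint adds one scalar multiplier. For other kernels, (11) may cost more arithmetic than an ordinary Bregman step, and our bounds do not count that cost. The proof allows inexact solutions; see (15).

• **On what remains open.** For $n\gg\tau$, the two bounds differ by at most a factor $\log\tau$. Also, the hard instances have very large dimension, so they do not exclude replacing $\Lambda$ by a polylogarithmic function of $m$.

## 5 MuST over Time-Varying Digraphs

Suppose that the data are spread over $I$ agents, so that $f_i=\frac1I\sum_{j=1}^If_{ij}$. Agent $j$ can query only its own $C^1$ functions $f_{1j},\dots,f_{nj}$. The agents know $\mathcal K$, $G$, $h$ and the parameters, and they share a random seed. Let $\Gamma$ bound every $\|\nabla f_{ij}\|$ on $\mathcal K$.

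**Assumption C (On the network).** The union of any $B$ consecutive communication digraphs is strongly connected. In round $\nu$, the weight matrix $(a^\nu_{jl})$ is column stochastic. Its entries are at least $\underline a>0$ on the diagonal and on the current edges $(l,j)$, and are zero elsewhere.

Given local signals $u_j^\nu$, the perturbed condensed push-sum protocol of [14] is

$$
\phi_j^{\nu+1}=\sum_la_{jl}^\nu\phi_l^\nu,\qquad
w_j^{\nu+1}=\frac1{\phi_j^{\nu+1}}\Big(\sum_la_{jl}^\nu\phi_l^\nu w_l^\nu+u_j^{\nu+1}-u_j^\nu\Big),
$$

started at $\phi_j^0=1$ and $w_j^0=u_j^0=0$. By [14, Prop. 1 and Sec. 3.1], there are $C>0$ and $\rho\in(0,1)$, depending only on $I$, $B$ and $\underline a$, such that

$$
\max_j\Big\|w_j^\nu-\frac1I\sum_lu_l^\nu\Big\|\le C\sum_{k=0}^{\nu-1}\rho^k\max_l\|u_l^{\nu-k}-u_l^{\nu-k-1}\|. \tag{12}
$$

The data enter (11) only through the average of the local vectors

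$$
u_j=\nabla f_{ij}(x^t)-\nabla f_{ij}(z)+\frac{1-p}{2n}\sum_{i'=1}^n\nabla f_{i'j}(z).
$$

For `[S.0]`, the corresponding vectors are $u_j=\frac1n\sum_i\nabla f_{ij}(x_{\rm in})$. Each subproblem is handled as follows.

1. The agents switch their signals to $u_j$, run the protocol for $r$ rounds, and record $w_j$.
2. For $(I-1)B$ further rounds, with the signals unchanged, each agent also forwards the lexicographically largest record it has seen.
3. Every agent solves the subproblem with that record in place of the exact average.

**Theorem 5.** *Suppose that Assumptions A–C hold, with $2D$ in place of $D$ in Assumption B. There is $r=O(\log(2+\Gamma R/\varepsilon))$ for which all agents generate the same iterates and the conclusions of Theorem 2 hold, with queries counted per agent. The expected number of rounds is $O(r\Lambda\tau)$ under B.1 and $O(r\Lambda\kappa\log\tau)$ under B.2. The constants in $r$ and in the round counts depend only on $I$, $B$ and $\underline a$.*

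## 6 Convergence Proof of MuST

The proof has two steps.

– **Step 1** (Sec. 6.2): We cancel the tracking error against the motion of the iterates away from the anchor. This gives an inequality for one epoch.

– **Step 2** (Sec. 6.3): We turn that inequality into the contraction of a Lyapunov-like function.

### 6.1 Notations and preliminaries

Let $\chi$ be convex on $\mathcal K$, let $H$ be $C^1$, and let $x^+$ minimize $\chi+D_H(\cdot,x)$ over $\mathcal K$. First-order optimality and (7) give

$$
\chi(x^+)-\chi(u)\le D_H(u,x)-D_H(u,x^+)-D_H(x^+,x),\qquad u\in\mathcal K. \tag{13}
$$

**Lemma 6.** *The first anchor satisfies*

$$
U(z^0)-U^\star+LD_h(x^\star,z^0)\le LD. \tag{14}
$$

*Proof.* By (1),

$$
F(z^0)-F(x^\star)\le\nabla F(x_{\rm in})^\top(z^0-x^\star)+LD_h(z^0,x_{\rm in}).
$$

Add (13), applied to `[S.0]` with $u=x^\star$. $\square$

For the inner steps we use only the following weakened form of (13): for all $u\in\mathcal K$,

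$$
\begin{aligned}
&(\delta^t)^\top(x^{t+1}-u)+\tfrac{1-p}2\big(\ell(x^{t+1})-\ell(u)\big)\\
&\qquad\le2L\big[D_{h_z}(u,x^t)-D_{h_z}(u,x^{t+1})-D_{h_z}(x^{t+1},x^t)\big]+\frac\varepsilon{32}.
\end{aligned} \tag{15}
$$

In Secs. 6.2 and 6.3 we fix an epoch and condition on its past. We continue the inner recursion for all $t\ge0$. The next anchor is then $z^+=x^N$, where $N$ is independent of $(x^t)$ and $\mathbb P(N=t)=p(1-p)^t$. Define

$$
\Psi(x)\triangleq\nabla\Phi(x)^\top(x-x^\star)+G(x)-G(x^\star).
$$

By (10),

$$
\Psi(x)=(\nabla\Phi(x)-y)^\top(x-x^\star)+\ell(x)-\ell(x^\star),\qquad\Psi(z)=-\ell(x^\star),\qquad\ell(z)=0. \tag{16}
$$

### 6.2 Interplay between tracking error and descent

**Proposition 7.** *There holds*

$$
\mathbb E\,\Psi(z^+)\le\frac{1+p}2\,\Psi(z)+2Lp(\Lambda+1)\,D_h(x^\star,z)+\frac\varepsilon8. \tag{17}
$$

*Proof.* Apply (5) to the sampled $\varphi_i$, with $\bar L=2L$, $x=x^t$ and $w=x^{t+1}$. By (2), its last term is at most $\varepsilon/32$. Adding the result to (15) cancels $D_{h_z}(x^{t+1},x^t)$ and gives

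$$
\begin{aligned}
&(\delta^t)^\top(x^t-u)+\tfrac{1-p}2\big(\ell(x^{t+1})-\ell(u)\big)\\
&\qquad\le\tfrac12(\delta^t)^\top(x^t-z)+2L\big[D_{h_z}(u,x^t)-D_{h_z}(u,x^{t+1})\big]+\frac\varepsilon{16}.
\end{aligned} \tag{18}
$$

Write (18) for $u=x^\star$ and for $u=z$, and add the two. The terms $(\delta^t)^\top(x^t-z)$ cancel exactly. With

$$
E^t\triangleq D_{h_z}(x^\star,x^t)+D_{h_z}(z,x^t)\ge0,
$$

we obtain

$$
(\delta^t)^\top(x^t-x^\star)+(1-p)\,\ell(x^{t+1})-\tfrac{1-p}2\,\ell(x^\star)\le2L(E^t-E^{t+1})+\frac\varepsilon8.
$$

Given the history up to $x^t$, the mean of $\delta^t$ is $\nabla\Phi(x^t)-y$. Take expectations, and use (16) and $E^{t+1}\ge(1-p)E^{t+1}$:

$$
\mathbb E\,\Psi(x^t)\le\frac{1+p}2\,\Psi(z)+W^t-(1-p)W^{t+1}+\frac\varepsilon8,
\qquad W^t\triangleq\mathbb E\big[\ell(x^t)+2LE^t\big].
$$

Multiply by $p(1-p)^t$ and sum over $t\ge0$. All quantities are bounded because $\mathcal K$ is compact, so the $W$-terms telescope to $pW^0$. Since $x^0=z$, Proposition 1(i) gives

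$$
W^0=2LD_{h_z}(x^\star,z)\le2L(\Lambda+1)D_h(x^\star,z).
$$

This proves (17). $\square$

### 6.3 Lyapunov-like function and its descent properties

Define

$$
V_\lambda(x)\triangleq U(x)-U^\star+D_F(x^\star,x)+\lambda\big[D_h(x^\star,x)+D_h(x,z^0)\big].
$$

This function is nondecreasing in $\lambda$. By A.3,

$$
V_\lambda(x)\ge U(x)-U^\star+(\mu+\lambda)D_h(x^\star,x). \tag{19}
$$

**Proposition 8.** *There holds*

$$
\mathbb E\,V_\lambda(z^+)\le\frac34V_\lambda(z)+\frac{\lambda D}2+\frac\varepsilon8. \tag{20}
$$

*Proof.* We have $\nabla F(x)^\top(x-x^\star)=F(x)-F(x^\star)+D_F(x^\star,x)$. By (7),

$$
\big(\nabla h(x)-\nabla h(z^0)\big)^\top(x-x^\star)=D_h(x,z^0)+D_h(x^\star,x)-D_h(x^\star,z^0).
$$

Hence $V_\lambda=\Psi+\lambda D_h(x^\star,z^0)$.

The choice of $p$ and (19) bound the middle term of (17) by $V_\lambda(z)/8$. Therefore

$$
\mathbb E\,V_\lambda(z^+)\le\Big(\frac{1+p}2+\frac18\Big)V_\lambda(z)+\frac{1-p}2\,\lambda D_h(x^\star,z^0)+\frac\varepsilon8.
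$$

Finally, $p\le1/16$, and $D_h(x^\star,z^0)\le D$ by (14). $\square$

### 6.4 Proof of Theorem 2

Let $v_s\triangleq\mathbb E\,V_{\lambda_s}(z^s)$. By (1) and (14), $v_0\le(L+\lambda_0)D$. Since $\lambda_{s+1}\le\lambda_s$, (20) yields

$$
v_{s+1}\le\tfrac34v_s+\tfrac12\lambda_sD+\varepsilon/8.
$$

By (19), it suffices to show $v_S\le\varepsilon$. Step `[S.0]` costs $n$ queries, and epoch $s$ costs at most $n+2/p_s$ in expectation.

**Case 1: Assumption B.1.** We claim that $v_s\le4\lambda_sD+\varepsilon/2$. This holds for $s=0$. If it holds for $s$, then

$$
v_{s+1}\le\tfrac72\lambda_sD+\varepsilon/2=4\lambda_{s+1}D+\varepsilon/2.
$$

Since $\lambda_SD\le\varepsilon/8$, we get $v_S\le\varepsilon$. Since $\lambda_{S-1}D>\varepsilon/8$,

$$
\sum_{s<S}\frac1{p_s}\le16(\Lambda+1)\,\frac{8L}{\lambda_{S-1}}\le1024(\Lambda+1)\tau.
$$

The cost is therefore at most $n(S+1)+2048(\Lambda+1)\tau$.

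**Case 2: Assumption B.2.** Here $v_S\le(3/4)^SLD+\varepsilon/2\le\varepsilon$. The cost is at most $n+S\big(n+32(\Lambda+1)\kappa\big)$. $\square$

### 6.5 Proof of Theorem 5

Until all agents hold the largest record, at least one more agent receives it every $B$ rounds. Thus all agents solve the same subproblem and generate the same iterates.

The signals have norm at most $3\Gamma$. When the records are taken, the signals have not changed for $r-1$ rounds. By (12), the common record differs from the exact average by a vector $e$ with

$$
\|e\|\le\frac{6C\Gamma\rho^{r-1}}{1-\rho}.
$$

Choose $r$ so that $R$ times this bound is at most $\varepsilon/32$. The error then adds at most $\varepsilon/32$ to the right side of (13), for every realization. Hence (15) holds with the exact $\delta^t$ and $\ell$, and (14) holds with $2D$ in place of $D$. Secs. 6.2–6.4 use no other property of the subproblems.

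Finally, each subproblem takes $r+(I-1)B$ rounds, and the expected number of subproblems is at most $1+\sum_{s<S}1/p_s$. $\square$

## 7 Proof of Theorem 3

We hide a path in a wide tree. The kernel is the same for all paths, so knowing it reveals nothing. As in chain-type lower bounds such as [16], progress is sequential. In addition, each stage forces the algorithm to consult many components. Set

$$
T\triangleq\lfloor\tau/25\rfloor,\qquad q\triangleq\min\{\lfloor n/4\rfloor,\lfloor\Lambda/18\rfloor\},\qquad b\triangleq64\,T^28^q,\qquad\sigma\triangleq\frac1{16\,Tb}.
$$

The hypotheses give $T\ge1$ and $q\ge1$, and so $qT=\Omega(\min\{n,\Lambda\}\tau)$.

### 7.1 The feasible set and the kernel

Take the complete $b$-ary tree of depth $2T$, with one coordinate $x_w$ for each non-root node $w$. Let $\mathcal K$ be the set of unit flows from the root to the leaves. That is, $x\ge0$, the coordinates at depth one sum to one, and the coordinate of each internal node equals the sum over its children. With $\psi$ as in (6), let

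$$
h(x)\triangleq\frac D{4T}\sum_w\psi(x_w).
$$

The coordinates at each depth sum to one. Hence $\|x-z\|^2\le\|x-z\|_1\le4T$ on $\mathcal K$.

Since $0\le\psi'\le1$, we have $D_h(x,z)\le\frac D{4T}\|x-z\|_1\le D$. Since $\psi'$ is $(1/\sigma)$-Lipschitz, $\omega(\theta)\le D\theta/(2\sigma)=512\,T^38^qD\theta$. Using $T\le\tau/25$ and $\tau\ge25$, and then $\tau^5\le2^{5\Lambda/6}$ and $8^q\le2^{\Lambda/6}$, we get

$$
L\,\omega(2^{-\Lambda})\le512\,T^38^q\,\tau\varepsilon\,2^{-\Lambda}\le\tau^58^q2^{-\Lambda}\,\frac\varepsilon{64}\le\frac\varepsilon{64}.
$$

Thus the resolution is at most $\Lambda$.

### 7.2 The random instance

For each non-root node $w$, independently draw a column $\xi_w\in\{0,1\}^n$, uniformly among those with exactly $\lceil n/2\rceil$ ones. Independently draw a uniform leaf $v$, and let $v_j$ be its ancestor at depth $j$. So $v_0$ is the root and $v_{2T}=v$.

For $0\le j\le2T$, *instance $j$* is

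$$
f_i(x)=\frac{LD}{4T}\sum_{w\notin\{v_1,\dots,v_j\}}\xi_w(i)\,\psi(x_w),\qquad i\in[n].
$$

Both $f_i$ and $Lh-f_i$ are convex, so A.2 holds. The *true instance* is instance $2T$. Its optimal value is zero, attained by the flow along the path to $v$.

**Lemma 9.** *On the true instance, $F(x)>2\varepsilon$ for every $x\in\mathcal K$ with $x_v\le\sigma$.*

*Proof.* Consider the children of $v_0,\dots,v_{2T-1}$ that are not on the path. There are at most $2Tb$ of them, and they carry total flow $1-x_v$. Each of their columns has mean at least $1/2$. Since $\psi\ge0$ and $\psi(r)\ge r-2\sigma$,

$$
F(x)\ge\frac{LD}{8T}\,(1-\sigma-4Tb\sigma)=\frac{LD}{8T}\Big(\frac34-\sigma\Big)\ge\frac{LD}{12T}>2\varepsilon.\qquad\square
$$

### 7.3 The leaf remains hidden

Say that a query $(i,x)$ *activates* $w$ if $x_w>\sigma$. We use three facts.

- The answer depends only on the coefficients of $f_i$ at the activated nodes.
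- A query that activates a node also activates its non-root ancestors.
- A query activates at most $1/\sigma$ nodes at each depth.

Fix a randomized algorithm and consider its first $qT$ queries. If it stops earlier, pad the run with queries at its output point. Runs on different instances use the same random seed.

**Lemma 10.** *On the true instance, the probability that one of these queries activates $v$ is at most $1/4$.*

*Proof.* For $1\le s\le T$, let $\mathcal E_s$ be the event that none of the first $sq$ queries on the true instance activates $v_{2s}$. Let $\mathcal E_0$ be the sure event.

Fix $0\le s<T$, and call queries $sq+1,\dots,(s+1)q$ *block $s$*. Let $\mathcal B$ be the event that, in the run on instance $2s+1$, none of the first $sq$ queries activates $v_{2s+1}$ and some query of block $s$ activates $v_{2s+2}$.

*Step 1: $\mathcal E_s\setminus\mathcal E_{s+1}\subseteq\mathcal B$.* The true instance and instance $2s+1$ differ only at $v_{2s+2}$ and its descendants. The two runs therefore make the same queries, up to and including the first that activates $v_{2s+2}$. On $\mathcal E_s\setminus\mathcal E_{s+1}$, that query belongs to block $s$, and no query before the block activates $v_{2s+1}$.

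*Step 2: Passing to instance $2s$.* Condition on the seed, on $v$, and on all columns except $\xi_{v_{2s+1}}$. This determines the run on instance $2s+1$. Let $Q\subseteq[n]$ be the set of indices that this run queries in block $s$. Since $|Q|\le q\le n/4$, the column $\xi_{v_{2s+1}}$ vanishes on $Q$ with conditional probability

$$
\prod_{k=0}^{|Q|-1}\frac{\lfloor n/2\rfloor-k}{n-k}\ge4^{-q}.
$$

Suppose that this happens and that $\mathcal B$ holds. Instances $2s$ and $2s+1$ differ only at $v_{2s+1}$, so they give the same answers through the end of block $s$. Consequently,

$$
4^{-q}\,\mathbb P(\mathcal B)\le\mathbb P\big(\text{block $s$ of the run on instance $2s$ activates }v_{2s+2}\big). \tag{21}
$$

*Step 3: Counting.* The run on instance $2s$ is determined by the seed, the columns, and $v_{2s}$. Given these, $v_{2s+2}$ is uniform among $b^2$ nodes. Block $s$ activates at most $q/\sigma$ of them, so the right side of (21) is at most $q/(\sigma b^2)$.

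Summing over $s$ and using $q\le2^q$,

$$
\mathbb P(\mathcal E_T^c)\le\frac{T\,4^qq}{\sigma b^2}=\frac{16\,T^24^qq}{b}\le\frac14.\qquad\square
$$

### 7.4 Conclusion of the proof

Suppose that the algorithm makes at most $qT/4$ queries in expectation on every instance. By Markov's inequality, it stops after fewer than $qT$ queries with probability at least $3/4$. In that case its output is one of the padded queries. By Lemma 10, $\hat x_v\le\sigma$ with probability at least $1/2$. By Lemma 9, the expected error on the random true instance exceeds $\varepsilon$, a contradiction. Hence some instance costs $\Omega(\min\{n,\Lambda\}\tau)$ queries.

It remains to obtain the term $n$. Suppose that the algorithm makes at most $n/2$ queries in expectation when all $f_i$ are zero. Fix a node $w$ at depth one. Draw a uniform index $j\in[n]$ and an independent uniform sign, set $f_j(x)=\pm5n\varepsilon\,x_w$, and leave the other components zero. These instances satisfy A.2.

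With probability at least $1/2$, the run on the zero instance never queries $j$. On that event, the output is the same for both signs. The errors for the two signs are $5\varepsilon\hat x_w$ and $5\varepsilon(1-\hat x_w)$, with mean $5\varepsilon/2$. The expected error is thus at least $5\varepsilon/4$, again a contradiction.

The larger of the two lower bounds is at least half their sum, which proves the theorem. $\square$

## References

1. Z. Allen-Zhu, E. Hazan. Optimal black-box reductions between optimization objectives. NeurIPS, 2016.
2. H. H. Bauschke, J. Bolte, M. Teboulle. A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and applications. *Math. Oper. Res.* 42, 2017.
3. A. Defazio, F. Bach, S. Lacoste-Julien. SAGA: a fast incremental gradient method with support for non-strongly convex composite objectives. NeurIPS, 2014.
4. P. Di Lorenzo, G. Scutari. NEXT: in-network nonconvex optimization. *IEEE Trans. Signal Inf. Process. Netw.* 2, 2016.
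5. R.-A. Dragomir, M. Even, H. Hendrikx. Fast stochastic Bregman gradient methods: sharp analysis and variance reduction. ICML, 2021.
6. R.-A. Dragomir, A. B. Taylor, A. d'Aspremont, J. Bolte. Optimal complexity and certification of Bregman first-order methods. *Math. Program.* 194, 2022.
7. F. Hanzely, P. Richtárik. Fastest rates for stochastic mirror descent methods. *Comput. Optim. Appl.* 79, 2021.
8. H. Hendrikx, L. Xiao, S. Bubeck, F. Bach, L. Massoulié. Statistically preconditioned accelerated gradient method for distributed optimization. ICML, 2020.
9. R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. NeurIPS, 2013.
10. G. Lan, Z. Li, Y. Zhou. A unified variance-reduced accelerated gradient method for convex optimization. NeurIPS, 2019.
11. P. Latafat, A. Themelis, M. Ahookhosh, P. Patrinos. Bregman Finito/MISO for nonconvex regularized finite sum minimization without Lipschitz gradient continuity. *SIAM J. Optim.* 32, 2022.
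12. L. Lei, M. I. Jordan. Less than a single pass: stochastically controlled stochastic gradient. AISTATS, 2017.
13. H. Lu, R. M. Freund, Y. Nesterov. Relatively smooth convex optimization by first-order methods, and applications. *SIAM J. Optim.* 28, 2018.
14. G. Scutari, Y. Sun. Distributed nonconvex constrained optimization over time-varying digraphs. *Math. Program.* 176, 2019. arXiv:1809.01106.
15. C.-E. Tsai, H.-C. Cheng, Y.-H. Li. Fast minimization of expected logarithmic loss via stochastic dual averaging. AISTATS, 2024.
16. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS, 2016.
17. J. Zhang. Stochastic Bregman proximal gradient method revisited: kernel conditioning and painless variance reduction. arXiv:2401.03155, 2024.
18. J. Xu, S. Zhu, Y. C. Soh, L. Xie. Augmented distributed gradient methods for multi-agent optimization under uncoordinated constant stepsizes. IEEE CDC, 2015.
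19. R. Zhao. Convergence rate analysis of the multiplicative gradient method for PET-type problems. *Oper. Res. Lett.* 51, 2023.
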